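# PATH INTEGRALS AND SPACELIKE SUBMANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feynman's time-sliced path integral on a curved space is studied in real time, with constant amplitude and with the squared chord in a flat ambient space as kinetic term. No cut-off, damping or Van Vleck factor is inserted. On the hyperboloid this integral has been evaluated by harmonic analysis. Here it is proved to converge on every complete $d$-dimensional spacelike submanifold of $\mathbb R^{d,k}$ whose second fundamental form is bounded together with its derivatives, and on quotients of such spaces. No symmetry is required, and potentials are allowed. For smooth potentials and data of Sobolev order $\sigma\le2$, the error after $N$ steps is $O(N^{-\sigma/2})$, which is optimal. The examples include symmetric spaces of higher rank and arbitrary metrics on closed flat or hyperbolic manifolds. On a closed submanifold, in contrast, the prescription always fails. A closed orientable surface thus has a convergent path integral of this kind exactly when its genus is at least one.

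## I. Prologue

In Feynman's rule [1] every broken path is counted, and all paths are counted with the same modulus. On a curved space it is hard to keep both features. An old proposal, which grew out of the polar coordinate treatment of Edwards and Gulyaev [2], is to embed the configuration space in a flat space and to write the short-time action in the flat coordinates. Böhm and Junker [3] combined this *chordal* action with harmonic analysis.

Inomata and Junker [4] formulated the method for homogeneous spaces and applied it to the free particle on the hyperboloid $SO(d,1)/SO(d)$. There the short-time propagator is diagonalized by spherical functions, and the limit of infinitely many slices is taken for each Fourier coefficient separately. The calculation gives no control uniform in the energy. It also ceases to apply once a potential or a deformation of the metric breaks the symmetry.

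In flat space, rigorous results go back to Nelson [5] and Fujiwara [6]. On manifolds, much is known for imaginary time [7]. In particular, Smolyanov, von Weizsäcker and Wittich [8] treated the chordal action on closed submanifolds and found a geometric potential, the one known from da Costa's theory of constrained motion [9]. These imaginary-time arguments rest on the positivity of the kernel.

For real time, Miyanishi [10] proved convergence on compact locally symmetric spaces of rank one, with an energy projector inserted. Fukushima [11] removed the projector and covered all closed oriented manifolds with smooth potentials. His error is $O(N^{1-\sigma})$ for data of Sobolev order $1<\sigma\le3/2$. Both authors discard long steps by a cut-off and weight the remaining ones by the Van Vleck determinant. Other constructions exist for compact Lie groups and for the Heisenberg group [12]. We know of no earlier real-time convergence theorem for the chordal action in the absence of symmetry.

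In this paper we show that the example of ref. [4] owes its success to the signature of the ambient space. When all normal directions are timelike, the Van Vleck determinant of the chordal action is at least one. The constant amplitude then never exceeds the amplitude that would conserve probability. We turn this observation into an operator bound, from which convergence follows. The tools are classical and are credited where they are used. The division of the proof into a norm bound and a one-step error is as in refs. [6, 11].

Section II defines the path integral and states the main result, which is proved in Section III. Section IV treats symmetric spaces and shows that the rate is optimal. Section V deals with closed configuration spaces. The geometric estimates are derived in the Appendix.

## II. Feynman's Path Integral

We set $\hbar$ and the mass equal to one. Let $\mathbb R^{n,k}$ carry a scalar product $\langle\cdot,\cdot\rangle$ with $n$ positive and $k$ negative signs. Let $\mathcal M\subset\mathbb R^{n,k}$ be a smooth connected $d$-dimensional submanifold which is *spacelike*, that is, whose induced metric is Riemannian. We write $dx$ for its volume element, $\mathrm{II}$ for its second fundamental form, and $\mathbf h=\operatorname{tr}\mathrm{II}$. The chordal short-time propagator is

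$$K_\epsilon(x,y)=(2\pi\mathrm i\epsilon)^{-d/2}e^{\mathrm i\Phi(x,y)/\epsilon},\qquad \Phi(x,y)=\tfrac12\langle x-y,x-y\rangle . \tag{1}$$

For a real measurable potential $V$ we put

$$T_\epsilon f(x)=\int_{\mathcal M}dy\,K_\epsilon(x,y)f(y),\qquad U_\epsilon=e^{-\mathrm i\epsilon V/2}\,T_\epsilon\,e^{-\mathrm i\epsilon V/2}. \tag{2}$$

The time-sliced path integral is then

$$U_\epsilon^Nf(x_N)=(2\pi\mathrm i\epsilon)^{-Nd/2}\int_{\mathcal M}dx_{N-1}\cdots\int_{\mathcal M}dx_0\,\exp\Big\{\mathrm i\sum_{j=1}^N\Big[\frac{\Phi(x_j,x_{j-1})}{\epsilon}-\epsilon\,\frac{V(x_j)+V(x_{j-1})}2\Big]\Big\}f(x_0). \tag{3}$$

As in flat space, each integration is defined first on test functions and then extended to $L^2$ by continuity.

Let $\Gamma$ be a group, possibly trivial, of affine isometries of $\mathbb R^{n,k}$ which preserve $\mathcal M$. We call $(\mathcal M,\Gamma)$ *admissible* if

1. $n=d$ and $\mathcal M$ is complete;
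2. $\nabla^j\mathrm{II}$ is bounded for every $j\ge0$;
3. $\inf\{\operatorname{dist}(x,\gamma x):x\in\mathcal M,\ \gamma\neq1\}>0$.

Since $n=d$, the normal spaces are negative definite, and we write $|\nu|^2=-\langle\nu,\nu\rangle$ on them. The tangent planes may approach the light cone, as they do on the hyperboloid.

The configuration space is $X=\Gamma\backslash\mathcal M$. Functions on $X$ are regarded as invariant functions on $\mathcal M$. The integrals in (2) and (3) still extend over all of $\mathcal M$, so that all homotopy classes of paths are summed. We denote the Sobolev spaces of $X$ by $W^\sigma$ and their norms by $\|\cdot\|_\sigma$. The Hamiltonian will turn out to be

$$H=H_0+V,\qquad H_0=-\tfrac12\Delta+V_{\rm g},\qquad V_{\rm g}=\tfrac14|\mathrm{II}|^2-\tfrac18|\mathbf h|^2 . \tag{4}$$

**Theorem.** *Let $(\mathcal M,\Gamma)$ be admissible, $0<\epsilon\le1$ and $\tau>0$. Then on $L^2(X)$*

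$$\|T_\epsilon\|\le1+C\epsilon . \tag{5}$$

*If $H$ is essentially self-adjoint on $W^2\cap D(V)$, then for every $f\in L^2(X)$*

$$\lim_{\epsilon\to0}\ \sup_{N\epsilon\le\tau}\big\|U_\epsilon^Nf-e^{-\mathrm iN\epsilon H}f\big\|=0 . \tag{6}$$

*If $V$ is smooth and bounded together with its covariant derivatives, then*

$$\sup_{N\epsilon\le\tau}\big\|U_\epsilon^Nf-e^{-\mathrm iN\epsilon H}f\big\|\le C_\tau\,\epsilon^{\sigma/2}\|f\|_\sigma,\qquad0\le\sigma\le2 . \tag{7}$$

The hypothesis of (6) holds, for example, for bounded potentials, for smooth potentials bounded below, and for a Coulomb singularity when $d\ge3$. The term $V_{\rm g}$ can be removed by using $V-V_{\rm g}$ in the action.

## III. Path Integral on a Spacelike Submanifold

Throughout this section $(\mathcal M,\Gamma)$ is admissible, $T=T_\epsilon$ and $\Lambda=1+\Phi$. Constants $C$ are independent of $\epsilon$ and of the location in $\mathcal M$.

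### A. The Sum over Images

By the Appendix, $\mathcal M$ is the graph of a map $w:\mathbb R^d\to\mathbb R^k$ over the tangent plane at any point $p$. We call this the chart at $p$. One has $\|w'\|<1$ everywhere and $\|w'(s)\|\le1/2$ for $|s|\le r_0$.

Fix $\delta>0$ so small that every ball of radius $4\delta$ injects into $X$ and lies in the region $|s|<r_0/2$ of the chart at its centre. Lift a maximal $\delta/2$-separated subset of $X$ to points $p_\alpha\in\mathcal M$. Choose functions $0\le\psi_\alpha,\chi_\alpha\le1$, permuted by $\Gamma$ and with uniformly bounded derivatives, such that

- $\psi_\alpha$ is supported in $B(p_\alpha,\delta)$, and $\sum_\alpha\psi_\alpha^2=1$;
- $\chi_\alpha$ is supported in $B(p_\alpha,3\delta)$ and equals one on $B(p_\alpha,2\delta)$.

Let $I$ be a set of representatives of the indices modulo $\Gamma$. By (A.5), $\Lambda$ changes by a bounded factor when an argument moves a bounded distance, and

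$$\sum_\alpha\Lambda(x,p_\alpha)^{-d-1}\le C . \tag{8}$$

For $f\in C_c^\infty(X)$ the oscillatory integral (2) means

$$Tf=\sum_\alpha T(\psi_\alpha^2f). \tag{9}$$

For fixed $\epsilon$ and $f$, the terms are $O(\Lambda(x,p_\alpha)^{-d-1})$ by (A.7). Hence each term is integrable on $\mathcal M$, and the series converges absolutely and boundedly to an invariant function. Passing to a common refinement shows that the sum does not depend on the partition. For trivial $\Gamma$ it is the ordinary integral.

### B. The Short-Time Propagator in a Chart

In the chart at $p$ let $x=(\eta,w(\eta))$ and $y=(s,w(s))$. The volume element is $J(\eta)\,d\eta$ with $J=\det(1-w'^Tw')^{1/2}$, and

$$\Phi(x,y)=\Phi(x,p)+\Phi(y,p)-\varphi(\eta,s),\qquad\varphi(\eta,s)=\eta\cdot s-w(\eta)\cdot w(s). \tag{10}$$

By an *amplitude* we mean a smooth function of $\eta\in\mathbb R^d$ and $|s|,|s'|\le r_0$ which is bounded with all its derivatives, uniformly in $p$. For amplitudes $b,c$ and a test function $g$ supported in $|s|<r_0/2$, define

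$$F[b]g(\eta)=(2\pi\epsilon)^{-d/2}\int ds\,e^{-\mathrm i\varphi(\eta,s)/\epsilon}\,b(\eta,s)\,g(s), \tag{11}$$

$$Q[c](g)=(2\pi\epsilon)^{-d}\int d\eta\iint ds\,ds'\,e^{\mathrm i[\varphi(\eta,s)-\varphi(\eta,s')]/\epsilon}\,c(\eta,s,s')\,\overline{g(s)}\,g(s'). \tag{12}$$

We have $|\partial_s\varphi|\ge|\eta|/2$, and the higher $s$-derivatives are $O(|\eta|)$. The inner integrals therefore decay rapidly in $\eta$. Three properties of (11) and (12) are needed, and we obtain them by the standard arguments for such operators [13].

First,

$$\|F[b]g\|\le C\|g\|,\qquad|Q[c](g)|\le C\|g\|^2 . \tag{13}$$

To see this, cut off $b$ and $c$ so that they vanish near $|s|=r_0$ and $|s'|=r_0$. The $s$-gradient of $\varphi(\eta,s)-\varphi(\eta',s)$ has length at least $|\eta-\eta'|/2$, and its derivatives are $O(|\eta-\eta'|)$. Integration by parts bounds the kernel of $F[b]F[b]^*$ by $C\epsilon^{-d}(1+|\eta-\eta'|/\epsilon)^{-d-1}$, and Schur's test gives the first bound. Next expand $c$ in a Fourier series in $(s,s')$. The coefficients satisfy $\sum_{l,m}\sup_\eta|c_{lm}(\eta)|\le C$. The second bound follows by applying the Schwarz inequality and the first bound to each term.

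For the other two properties put

$$\bar A=\int_0^1w'(s'+t(s-s'))\,dt,\qquad\zeta=\eta-\bar A^Tw(\eta),\qquad D(\eta,s,s')=\det\big(1-\bar A^Tw'(\eta)\big). \tag{14}$$

The phase in (12) equals $(s-s')\cdot\zeta/\epsilon$. Since $\|\bar A\|\le1/2$, the map $\eta\mapsto\zeta$ is a diffeomorphism of $\mathbb R^d$ with Jacobian $D\ge2^{-d}$.

The second property is

$$|Q[c](g)|\le C\epsilon\|g\|^2\qquad\text{if }c(\eta,s,s)\equiv0 . \tag{15}$$

Indeed, then $c=(s-s')\cdot c_1$ with a vector of amplitudes $c_1$. The $\eta$-gradient of the phase is $(1-w'(\eta)^T\bar A)(s-s')/\epsilon$, and the inverse of the matrix here is an amplitude. One integration by parts in $\eta$ gives $Q[c]=\epsilon Q[\tilde c]$ with an amplitude $\tilde c$, and (13) applies.

The third property is

$$Q[D](g)=\|g\|^2 . \tag{16}$$

Insert the factor $e^{-|\zeta|^2/R^2}$. Its $s$-derivatives are bounded uniformly in $R$ and $\eta$, because those of $\zeta$ are $O(|\eta|)=O(|\zeta|)$. By dominated convergence the modified integral tends to $Q[D](g)$ as $R\to\infty$. On the other hand it converges absolutely, so we may integrate over $\zeta$ first. This yields a Gaussian approximation to $\delta(s-s')$, and (16) follows.

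Now we use the signature. Let $A=w'(s)$ and $B=w'(\eta)$, and put

$$L=(1-A^TA)^{-1/2}(1-A^TB),\qquad E=(1-AA^T)^{-1/2}(B-A).$$

Up to sign, these are the components of the coordinate vectors at $x$ in orthonormal bases of the tangent and normal spaces at $y$. Hence

$$1-B^TB=L^TL-E^TE, \tag{17}$$

which is Hua's identity [14]. The matrix $Y=EL^{-1}$ is an amplitude, and (17) shows that $\|Y\|\le1$. With $D_0=D(\eta,s,s)$ we have $\det L=D_0/J(s)$. Taking determinants in (17) gives

$$J(\eta)^2J(s)^2=D_0^2\det(1-Y^TY).$$

Thus the Van Vleck determinant $D_0/[J(\eta)J(s)]$ is at least one.

We need the defect as a sum of smooth squares. Jacobi's formula gives

$$1-\det(1-Y^TY)=\operatorname{tr}(YGY^T),\qquad G=\int_0^1\operatorname{adj}(1-tY^TY)\,dt .$$

The eigenvalues of the adjugate lie between $(1-t)^{d-1}$ and $1$. Hence $1/d\le G\le1$, and $G^{1/2}$ is an amplitude. Let $b_j(\eta,s)$ be the entries of the matrix $D_0\,[D_0+J(\eta)J(s)]^{-1/2}\,YG^{1/2}$. They are real amplitudes by (A.1), and

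$$J(\eta)J(s)=D(\eta,s,s)-\sum_jb_j(\eta,s)^2 . \tag{18}$$

Take $p=p_\alpha$, $\psi=\psi_\alpha$ and $g(s)=e^{\mathrm i\Phi(y,p)/\epsilon}J(s)^{1/2}(\chi_\alpha f)(y)$. By (10), the scalar product of $T(\psi^2f)$ and $T(\chi_\alpha f)$ in $L^2(\mathcal M)$ is $Q[c](g)$ with

$$c=\psi(s)^2J(\eta)J(s)^{1/2}J(s')^{1/2}.$$

By (18), this amplitude agrees for $s=s'$ with

$$\psi(s)\psi(s')\Big[D(\eta,s,s')-\sum_jb_j(\eta,s)\,b_j(\eta,s')\Big].$$

Therefore (15) and (16) give $Q[c](g)=\|\psi g\|^2-\sum_j\|F[b_j]\psi g\|^2+O(\epsilon\|g\|^2)$. Dropping the negative terms, we arrive at

$$\operatorname{Re}\big(T(\psi_\alpha^2f),T(\chi_\alpha f)\big)\le\|\psi_\alpha f\|^2+C\epsilon\|\chi_\alpha f\|^2 . \tag{19}$$

### C. The Norm of the Short-Time Propagator

It remains to show that waves issuing from separated regions hardly interfere. Let $u,u'$ be test functions on $\mathcal M$, supported in $B(p,\delta)$ and $B(p',\delta)$, whose supports are at distance at least $\delta$. Write $\Lambda_0=\Lambda(p,p')$ and $\Lambda_{\beta\beta'}=\Lambda(p_\beta,p_{\beta'})$.

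Choose cut-offs $\kappa,\kappa'$ with uniformly bounded derivatives which equal one on the two supports and vanish outside their $\delta/3$-neighbourhoods. Then

$$(Tu,Tu')=\sum_\beta(u,R_\beta u'),\qquad R_\beta=(\psi_\beta T\kappa)^*(\psi_\beta T\kappa').$$

Up to a phase, the kernel of $R_\beta$ is

$$(2\pi\epsilon)^{-d}\kappa(y)\kappa'(y')\int dx\,e^{\mathrm i\langle y-y',x\rangle/\epsilon}\psi_\beta(x)^2 .$$

Here $\langle y-y',y-y'\rangle\ge\Lambda_0/C$ by (A.4) and (A.5). Hence (A.6) gives $\|R_\beta\|\le C_m(\epsilon/\Lambda_0)^m$ for every $m$.

The same argument with the two variables interchanged gives

$$\|\psi_\beta T\kappa^2T^*\psi_{\beta'}\|\le C_m\epsilon^{-d}\Lambda_{\beta\beta'}^{-m}.$$

For $\operatorname{dist}(p_\beta,p_{\beta'})\le3\delta$ this is just the trivial bound on the kernel. Trivially also $\|\psi_\beta T\kappa\|\le C\epsilon^{-d/2}$, and both bounds hold with $\kappa'$ in place of $\kappa$.

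So the norms of $R_\beta^*R_{\beta'}$ and $R_\beta R_{\beta'}^*$ are bounded both by $C_m\epsilon^{-2d}\Lambda_{\beta\beta'}^{-m}$ and by $C_m(\epsilon/\Lambda_0)^{2m}$. They are therefore bounded by the geometric mean

$$C_m\,\epsilon^{m-d}\Lambda_0^{-m}\Lambda_{\beta\beta'}^{-m/2}.$$

The Cotlar–Stein lemma [15] states that if the square roots of such bounds have sum at most $M$ over $\beta'$, for each $\beta$, then all finite sums of the $R_\beta$ have norm at most $M$. Taking $m=4d+4$ and using (8), we obtain

$$|(Tu,Tu')|\le C\epsilon\,\Lambda(p,p')^{-d-1}\|u\|\,\|u'\| . \tag{20}$$

Now let $f\in C_c^\infty(X)$. Unfolding the sum (9) gives

$$\|Tf\|_{L^2(X)}^2=\sum_{\alpha\in I}\int_{\mathcal M}dx\;\overline{T(\psi_\alpha^2f)}\;Tf,$$

where only finitely many terms are non-zero. In the term $\alpha$ we write $f=\chi_\alpha f+\sum_\beta(1-\chi_\alpha)\psi_\beta^2f$. The bounded convergence of (9) allows us to integrate term by term. From (19) and (20),

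$$\|Tf\|_{L^2(X)}^2\le\sum_{\alpha\in I}\|\psi_\alpha f\|^2+C\epsilon\sum_{\alpha\in I}\sum_\beta\Lambda_{\alpha\beta}^{-d-1}\|\chi_\alpha f\|\,\|\chi_\beta f\| . \tag{21}$$

The first sum is $\|f\|_{L^2(X)}^2$. The double sum runs over the $\Gamma$-orbits of pairs $(\alpha,\beta)$, so its two indices may be interchanged. By the Schwarz inequality and (8), it is at most $C\sum_{\alpha\in I}\|\chi_\alpha f\|^2\le C\|f\|^2_{L^2(X)}$. This proves (5).

### D. The Hamiltonian

Next we derive the one-step estimate

$$\big\|(T_\epsilon-e^{-\mathrm i\epsilon H_0})f\big\|\le C\epsilon\sum_{j=1}^{d+1}\epsilon^j\|f\|_{2j}. \tag{22}$$

Write $T[a]$ for the operator with kernel $a(x,y)K_\epsilon(x,y)$. Let $\theta$ be a smooth function of $\Phi$ which equals one for small $\Phi$ and vanishes for $\Phi\ge\delta^2/2$. By (A.4), it is supported where $\operatorname{dist}(x,y)\le\delta$. We split $T=T[\theta]+T[1-\theta]$.

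For the long steps we use (A.7) with $m=2d+2$:

$$|T[1-\theta]f(x)|\le C\epsilon^{m-d/2}\sum_\alpha\Lambda(x,p_\alpha)^{-d-1}\|\psi_\alpha^2f\|_m .$$

Apply the Schwarz inequality with (8), integrate over $X$, and unfold by means of (A.5). The result is

$$\|T[1-\theta]f\|\le C\epsilon^{d+2}\|f\|_{2d+2}. \tag{23}$$

For the short steps, decompose $y-x=z+\nu$ into its tangential and normal parts at $y$. Then

$$\nabla_y\Phi=z,\qquad2\Phi=|z|^2+\langle\nu,\nu\rangle,\qquad\Delta_y\Phi=d+\langle\mathbf h,\nu\rangle,\qquad\nu=-\tfrac12\mathrm{II}(z,z)+O(|z|^3).$$

Direct differentiation of (1) now yields

$$\mathcal R_\epsilon:=\mathrm i\,\partial_\epsilon T[\theta]-T[\theta]H_0=\epsilon^{-2}T[a]+\epsilon^{-1}T[b]+T[c], \tag{24}$$

where

$$a=\tfrac12\theta\langle\nu,\nu\rangle,\qquad b=\tfrac{\mathrm i}2\theta\langle\mathbf h,\nu\rangle+\mathrm i\,z\cdot\nabla_y\theta,\qquad c=\tfrac12\Delta_y\theta-\theta V_{\rm g}(y).$$

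Suppose first that $f$ is supported in one ball $B(p_\alpha,\delta)$. Let $e_i$ be an orthonormal frame there, with uniformly bounded derivatives, acting on the variable $y$. Put $z_i=e_i\Phi$. Near the diagonal $(y,z)$ are coordinates, and $e_iz_j=\delta_{ij}+O(|z|)$.

Let $v$ be any amplitude supported within distance $\delta$ of the diagonal. Then $T[v]$ is uniformly bounded by (13). Since $z_iK_\epsilon=-\mathrm i\epsilon\,e_iK_\epsilon$, we also have

$$T[z_iv]f=\mathrm i\epsilon\,T[v]\,e_if+\mathrm i\epsilon\,T[e_iv+v\operatorname{div}e_i]f . \tag{25}$$

If $v$ vanishes to order $q\ge1$ on the diagonal, then $v=\sum_iz_iv_i$ with $v_i$ vanishing to order $q-1$. Induction on $q$ by means of (25) gives

$$\|T[v]f\|\le C\sum_{j=0}^q\epsilon^{\lceil(q+j)/2\rceil}\|f\|_j . \tag{26}$$

Let $\approx$ denote equality up to terms of norm $O(\epsilon\|f\|_2+\epsilon^2\|f\|_4)$. By (26), $T[v]f$ and $T[v]e_if$ are $\approx0$ when $q=1$. Likewise $\epsilon^{-1}T[v]f$ and $\epsilon^{-1}T[v]e_if$ are $\approx0$ when $q=3$.

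With summation over repeated indices, write $a=a_{ijlm}z_iz_jz_lz_m$ and $b=b_{ij}z_iz_j$ with symmetric coefficients. Then (25) gives

$$\epsilon^{-1}T[b]f\approx\mathrm i\,T[b_{ii}]f,\qquad\epsilon^{-2}T[a]f\approx3\mathrm i\epsilon^{-1}T[a_{iilm}z_lz_m]f\approx-3\,T[a_{iill}]f .$$

On the diagonal, the expansion of $\nu$ shows that

$$\mathrm i\,b_{ii}=-\tfrac14|\mathbf h|^2,\qquad-3a_{iill}=\tfrac18|\mathbf h|^2+\tfrac14|\mathrm{II}|^2,\qquad c=-V_{\rm g}.$$

These three terms add up to zero by (4). Another use of (26) with $q=1$ yields

$$\|\mathcal R_\epsilon f\|\le C\big(\epsilon\|f\|_2+\epsilon^2\|f\|_4\big). \tag{27}$$

For a general $f$ on $X$ we apply (27) to the functions $\psi_\alpha^2f$, $\alpha\in I$. The images have supports of bounded overlap, so (27) holds on $X$.

In the same way $T_t[\theta]$ is uniformly bounded on $L^2(X)$. By stationary phase it tends to the identity on test functions as $t\to0$, hence strongly. Therefore

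$$T_\epsilon[\theta]f-e^{-\mathrm i\epsilon H_0}f=-\mathrm i\int_0^\epsilon dt\,\mathcal R_t\,e^{-\mathrm i(\epsilon-t)H_0}f . \tag{28}$$

The group $e^{-\mathrm itH_0}$ is uniformly bounded on each $W^{2j}$. Combining (23), (27) and (28), we obtain (22).

### E. The Limit of Infinitely Many Slices

Let $f\in W^2$, and let $\Pi_0$ be the spectral projector of $H_0$ onto energies at most $1/\epsilon$. Then $\epsilon^j\|\Pi_0f\|_{2j}\le C\epsilon\|f\|_2$ for $j\ge1$, and $\|f-\Pi_0f\|=o(\epsilon)$. By (5) and (22),

$$\epsilon^{-1}(T_\epsilon f-f)\to-\mathrm iH_0f .$$

In particular $T_\epsilon\to1$ strongly. For $f\in W^2\cap D(V)$, the identity

$$U_\epsilon-1=e^{-\mathrm i\epsilon V/2}T_\epsilon(e^{-\mathrm i\epsilon V/2}-1)+e^{-\mathrm i\epsilon V/2}(T_\epsilon-1)+(e^{-\mathrm i\epsilon V/2}-1)$$

now shows that $\epsilon^{-1}(U_\epsilon f-f)\to-\mathrm iHf$.

We use Chernoff's theorem in the following form [16]. Let $Z_\epsilon$ be contractions such that $(Z_\epsilon-1)/\epsilon$ converges on a core to the generator of a strongly continuous contraction semigroup. Then $Z_\epsilon^{[t/\epsilon]}$ converges strongly to that semigroup, uniformly for bounded $t$. By (5), this applies to $Z_\epsilon=e^{-C\epsilon}U_\epsilon$, and (6) is proved.

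Finally let $V$ be smooth and bounded with its derivatives. For $G_t=e^{-\mathrm itV/2}e^{-\mathrm itH_0}e^{-\mathrm itV/2}$ we have

$$(\mathrm i\partial_t-H)G_t=[e^{-\mathrm itV/2},H_0]\,e^{-\mathrm itH_0}e^{-\mathrm itV/2}+\tfrac12e^{-\mathrm itV/2}[e^{-\mathrm itH_0},V]\,e^{-\mathrm itV/2}.$$

Since $[H_0,V]$ is of first order, both terms are $O(t)$ from $W^1$ to $L^2$. Hence $\|(G_\epsilon-e^{-\mathrm i\epsilon H})f\|\le C\epsilon^2\|f\|_1$. It follows that (22) remains true with $U_\epsilon$ and $H$ in place of $T_\epsilon$ and $H_0$.

Let $\Pi$ be the spectral projector of $H$ onto energies at most $1/\epsilon$. For $0\le\sigma\le2$, $j\ge1$ and all $t$,

$$\|f-\Pi f\|+\epsilon^j\|e^{-\mathrm itH}\Pi f\|_{2j}\le C\epsilon^{\sigma/2}\|f\|_\sigma .$$

We apply to $\Pi f$ the telescoping identity

$$U_\epsilon^N-e^{-\mathrm iN\epsilon H}=\sum_{l=0}^{N-1}U_\epsilon^{N-1-l}\big(U_\epsilon-e^{-\mathrm i\epsilon H}\big)e^{-\mathrm il\epsilon H}. \tag{29}$$

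There are at most $\tau/\epsilon$ terms, each of norm at most $Ce^{C\tau}\epsilon^{1+\sigma/2}\|f\|_\sigma$. The contribution of $f-\Pi f$ is bounded directly by (5). This proves (7) and completes the proof of the Theorem.

## IV. Quantum Mechanics on Non-Compact Symmetric Spaces

### A. The Space of Constant Negative Curvature

Let $\mathcal M$ be a sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\mathbb R^{d,1}$, $d\ge2$. Then $\Phi=\cosh\Theta-1$, where $\Theta$ is the geodesic distance. Moreover $|\mathrm{II}|^2=d$ and $|\mathbf h|^2=d^2$, so that

$$H_0=-\tfrac12\Delta-\tfrac18d(d-2). \tag{30}$$

Its spectrum is $\rho^2/2+1/8$, $\rho\ge0$. The action of ref. [4] corresponds to $V=-1/8$, which gives the spectrum $\rho^2/2$ found there. By the Theorem, that path integral converges for every initial state. It also converges with a potential added, and on every closed hyperbolic manifold.

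This example shows that (7) cannot be improved. Let $\Gamma$ be trivial and $V=0$. The operator $T_\epsilon$ multiplies the spectral component $\rho$ by

$$\lambda_\rho=\sqrt{2\omega/\pi}\;e^{\omega}\,\mathrm K_{\mathrm i\rho}(\omega),\qquad\omega=1/(\mathrm i\epsilon), \tag{31}$$

where $\mathrm K$ is the modified Bessel function. Up to a phase, this is the coefficient of refs. [3, 4]. For $\operatorname{Re}\omega>0$ it results from an absolutely convergent integral in horospherical coordinates. It persists on the imaginary axis, because the integrations by parts behind (A.7) are uniform for $\operatorname{Re}\omega\ge0$, $|\omega|\ge1$.

Nicholson's formula [17] may be written

$$|\mathrm K_{\mathrm i\rho}(-\mathrm i/\epsilon)|^2=2\int_0^\infty dt\,\mathrm K_0(2\epsilon^{-1}\sinh t)\cos2\rho t .$$

Hence

$$|\lambda_\rho|^2=\frac2\pi\int_0^\infty du\,\mathrm K_0(u)\,\frac{\cos\big(2\rho\operatorname{arsinh}(\epsilon u/2)\big)}{\sqrt{1+\epsilon^2u^2/4}} . \tag{32}$$

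The function $(2/\pi)\mathrm K_0$ is a probability density, and the fraction is at most one. The interval $0\le u\le1$ alone therefore gives $1-|\lambda_\rho|^2\ge c\,\epsilon^2\rho^2$ for $\epsilon\rho\le1$, with some $c>0$.

For $N\epsilon=\tau$ it follows that $|\lambda_\rho|^N\le\exp(-c\tau\epsilon\rho^2/2)$, whereas the exact multiplier has modulus one. Both multipliers are continuous in $\rho$. Choosing $\rho=\epsilon^{-1/2}$ and $\rho=1$, we find

$$\big\|T_\epsilon^N-e^{-\mathrm i\tau H_0}\big\|_{W^\sigma\to L^2}\ge c_{\tau,\sigma}\,\epsilon^{\min(\sigma/2,\,1)},\qquad\sigma\ge0 . \tag{33}$$

Thus the exponent in (7) is exact, and smoother data do not give a higher order.

### B. Spaces of Higher Rank

Suppose a group $G$ of affine isometries acts transitively on a spacelike $d$-dimensional submanifold of $\mathbb R^{d,k}$. Then the submanifold is complete and each $|\nabla^j\mathrm{II}|$ is constant, so conditions 1 and 2 hold. The following standard embeddings are of this kind. Here $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$.

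(*i*) A Hermitian symmetric space $G/K$ of non-compact type is the adjoint orbit of the central element of $\mathfrak k$ that defines the complex structure. The Killing form is positive on the tangent space $\mathfrak p$ and negative on $\mathfrak k$.

(*ii*) The space $U(p,q;\mathbb F)/[U(p;\mathbb F)\times U(q;\mathbb F)]$ is the conjugation orbit of $\operatorname{diag}(1_p,-1_q)$ among the matrices that are self-adjoint for the indefinite form. The quadratic form $-\operatorname{Re}\operatorname{tr}a^2$ is positive on the off-diagonal blocks, which form the tangent space, and negative on the diagonal ones.

(*iii*) The space $GL(m;\mathbb F)/U(m;\mathbb F)$ of positive matrices is embedded by $x\mapsto(x,x^{-1})$ in the pairs $(a,b)$ of Hermitian matrices. The form $-\operatorname{Re}\operatorname{tr}ab$ has signature $(d,d)$ and induces the metric $\operatorname{Re}\operatorname{tr}(x^{-1}dx)^2$.

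The Theorem holds on all these spaces, on their products with one another and with Euclidean spaces, and on the quotients by torsion-free cocompact lattices of $G$. No knowledge of their spherical functions is needed.

## V. Closed Configuration Spaces

### A. Arbitrary Metrics

Let $(\mathcal M,\Gamma)$ be admissible, with $X$ closed and with induced metric $\mathsf g_0$. Let $\mathsf g$ be any smooth Riemannian metric on $X$. Choose $\ell$ so large that $\ell^2\mathsf g_0-\mathsf g$ is positive definite. By Nash's theorem [18], this last metric is induced by a smooth map $u$ of $X$ into some Euclidean space $\mathbb R^m$.

We regard the $m$ new directions as timelike and embed $\mathcal M$ by

$$x\mapsto(\ell x,u(x))\in\mathbb R^{d,k+m}. \tag{34}$$

The induced metric is $\ell^2\mathsf g_0-|du|^2=\mathsf g$. The group $\Gamma$ acts by the affine isometries $(\ell x,v)\mapsto(\ell\,\gamma x,v)$. Since $X$ is compact, the new pair is admissible.

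Consequently, *if one metric on a closed manifold arises from an admissible pair, then every metric does, and the Theorem holds for each of them.* This covers all metrics on manifolds that admit a flat or hyperbolic structure, and all metrics on the closed quotients of Section IV B. The curvature may change sign, and conjugate points may occur. Replacing $\Gamma$ by the trivial group, we also obtain every periodic metric on $\mathbb R^d$.

### B. Closed Submanifolds

Now let $\mathcal M$ be a spacelike submanifold of $\mathbb R^{n,k}$, with $n$ and $k$ arbitrary and $\Gamma$ trivial. Fix $x_0,y_0\in\mathcal M$ and orthonormal tangent bases at these points, and put $M_{ij}=\langle e_i(x_0),e_j(y_0)\rangle$. We have the identity

$$\Phi(x,y)=\Phi(x,y_0)+\Phi(x_0,y)-\Phi(x_0,y_0)-\langle x-x_0,y-y_0\rangle .$$

Set $x=\exp_{x_0}(\sqrt\epsilon\,s)$ and $y=\exp_{y_0}(\sqrt\epsilon\,t)$. The last scalar product is then $\epsilon\,s\cdot Mt+o(\epsilon)$, uniformly for bounded $s$ and $t$.

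For $u,v\in C_c^\infty(\mathbb R^d)$ of unit norm, take

$$f(y)=\epsilon^{-d/4}e^{-\mathrm i\Phi(x_0,y)/\epsilon}u(t),\qquad f'(x)=\epsilon^{-d/4}e^{\mathrm i\Phi(x,y_0)/\epsilon}v(s).$$

As $\epsilon\to0$ their norms tend to one, and

$$|(f',T_\epsilon f)|\to(2\pi)^{-d/2}\Big|\iint ds\,dt\,e^{-\mathrm is\cdot Mt}\,\overline{v(s)}\,u(t)\Big| .$$

By Plancherel's theorem, the supremum of the right-hand side over $u,v$ is $|\det M|^{-1/2}$, which is infinite if $M$ is singular. Hence

$$\liminf_{\epsilon\to0}\|T_\epsilon\|\ge\sup_{x_0,y_0}|\det M|^{-1/2}. \tag{35}$$

In Euclidean space, $|\det M|<1$ unless the two tangent planes are parallel. There the bound (5) fails for every submanifold that is not an open part of an affine subspace.

If $\mathcal M$ is closed, its orthogonal projection to $T_{x_0}\mathcal M$ has compact image and cannot be an open map. The differential of this projection at $y_0$ is $M$, so $M$ is singular for some $y_0$. Thus *on a closed submanifold, in any signature, $\|T_\epsilon\|\to\infty$.* By the uniform boundedness principle, (6) then fails for a residual set of initial states, already at $N=1$.

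If $\mathcal M$ is an equivariantly embedded compact symmetric space, such as the round sphere, more can be said. The invariant operators commute, so $T_\epsilon$ is normal. Therefore $\|T_{\tau/N}^N\|=\|T_{\tau/N}\|^N\to\infty$ at every fixed time $\tau$. This does not affect treatments of the sphere in which the mass or the time is given an imaginary part.

A closed orientable surface of positive genus admits a flat or hyperbolic structure, while the sphere is its own universal cover. The two halves of this section therefore give the following conclusion. *A closed orientable Riemannian surface has an equivariant isometric embedding of its universal cover in some $\mathbb R^{n,k}$, for which the free path integral (3) converges in the sense of (6), if and only if its genus is at least one.*

## VI. Epilogue

The chordal path integral of ref. [4] converges on a class of spaces much wider than the homogeneous ones, with every broken path retained at equal modulus. The group is needed to write the propagator in closed form. The existence of the limit rests instead on the identity (18), which expresses that the normal directions are timelike.

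Our limits are limits of wave functions, and hence of kernels in the sense of distributions. We have not proved pointwise convergence of the kernels, and our constants, unlike those of ref. [11], are not claimed to be uniform in $\hbar$. By the Appendix, an admissible configuration space has universal cover diffeomorphic to $\mathbb R^d$. By Section V A, admissibility of a closed manifold does not depend on the metric. Which closed aspherical manifolds of dimension three or more are admissible is left open.

## Appendix: Rudiments of the Geometry of Spacelike Submanifolds

Here $\mathcal M$ satisfies conditions 1 and 2. The shape operator is defined by $\langle S_\nu v,v'\rangle=\langle\mathrm{II}(v,v'),\nu\rangle$.

### Global Charts:

Let $P$ be a positive definite $d$-plane in $\mathbb R^{d,k}$. Its complement $P^\perp$ is negative definite, so the projection $\mathcal M\to P$ does not shorten tangent vectors. Since $\mathcal M$ is complete, the projection is a covering and hence a diffeomorphism. Thus, as is well known, $\mathcal M$ is the graph of a map $w:P\to P^\perp$.

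With $J=\det(1-w'^Tw')^{1/2}\le1$, we claim that

$$\|w'\|<1,\qquad|\partial^\mu w|+|\partial^\mu J^{1/2}|\le C_\mu\quad(|\mu|\ge1), \tag{A.1}$$

with constants independent of $P$. The first inequality says that $\mathcal M$ is spacelike.

At each point of $\mathcal M$ the negative subspace $P^\perp$ is a graph $\{\nu+Z\nu\}$ over the normal space, where $Z\nu$ is tangent and $\|Z\|<1$. The coordinate fields $\partial_a$ have length at most one. The ambient derivatives of $\nu+Z\nu$ and of $\partial_a$ lie in the fixed subspace $P^\perp$. By the formulas of Gauss and Weingarten, this means

$$(\nabla_vZ)\nu=S_\nu v+Z\,\mathrm{II}(v,Z\nu),\qquad\nabla_v\partial_a=Z\,\mathrm{II}(v,\partial_a). \tag{A.2}$$

By induction, all covariant derivatives of $Z$ and $\partial_a$ are bounded independently of $P$.

For $|\mu|\ge2$ the vector $(0,\partial^\mu w)$ is an iterated ambient derivative of coordinate fields along coordinate fields. Its normal part $\nu$ is therefore bounded. As the vector lies in $P^\perp$, we get $|\partial^\mu w|^2=|\nu|^2-|Z\nu|^2\le C$. Finally $\partial_a\log J=\operatorname{div}\partial_a$ is bounded with all its derivatives. This proves (A.1).

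The chart at $p$ has origin $p$ and $P=T_p\mathcal M$. By (A.1) there is an $r_0>0$, independent of $p$, such that

$$w(0)=0,\qquad w'(0)=0,\qquad\|w'(s)\|\le\tfrac12\quad\text{for }|s|\le r_0 . \tag{A.3}$$

These charts and condition 3 show that $X$ has bounded geometry. We use two standard consequences [19]. The integer Sobolev norms can be computed with the partition of unity of Section III A. Also, $\|f\|_\sigma$ is equivalent to $\|(1+|H|)^{\sigma/2}f\|$ whenever $V$ is bounded with all its derivatives.

### The Chordal Distance:

By (A.1), every chord $x-y$ of $\mathcal M$ is spacelike. Choose $P$ so as to contain it. The projections of $x$ and $y$ are then joined by a segment of length $\sqrt{2\Phi(x,y)}$, and the lift of this segment to $\mathcal M$ is no longer. Hence

$$2\Phi(x,y)\ge\operatorname{dist}(x,y)^2 . \tag{A.4}$$

In the chart at $y$ let $x=(\eta,w(\eta))$, so that $|\nabla_y\Phi|=|\eta|$. For $\eta\ne0$ put $s=r_0\eta/|\eta|$ and $y'=(s,w(s))$. By (10) and (A.3),

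$$0\le\Phi(x,y')\le\Phi(x,y)+\tfrac12r_0^2-\tfrac12r_0|\eta| .$$

Thus $1+|\eta|\le C\Lambda(x,y)$, where $\Lambda=1+\Phi$. Since $dx\le d\eta$, we obtain

$$|\nabla_y\Lambda|\le C\Lambda,\qquad\int_{\mathcal M}dx\,\Lambda(x,y)^{-d-1}\le C . \tag{A.5}$$

The first inequality is an elementary analogue of the gradient estimate of Cheng and Yau [20].

### Non-Stationary Phase:

Let $\xi$ be a constant vector with $\langle\xi,\xi\rangle>0$, and let $\phi(y)=\langle\xi,y\rangle$. Then $\nabla\phi=\xi^\top$, and

$$|\xi^\top|^2=\langle\xi,\xi\rangle+|\xi^\perp|^2,\qquad\nabla_v\xi^\top=S_{\xi^\perp}v,\qquad\nabla_v\xi^\perp=-\mathrm{II}(v,\xi^\top).$$

It follows that $|\nabla^j\phi|\le C_j|\nabla\phi|$ for $j\ge1$. The field $\nabla\phi/|\nabla\phi|^2$ and all its derivatives are therefore $O(1/|\nabla\phi|)$. Integrating by parts $m$ times along this field, we find for $u\in C_c^\infty(\mathcal M)$

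$$\Big|\int_{\mathcal M}dy\,e^{\mathrm i\langle\xi,y\rangle/\epsilon}u(y)\Big|\le C_m\,\epsilon^m\langle\xi,\xi\rangle^{-m/2}\sum_{j\le m}\int_{\mathcal M}dy\,|\nabla^ju| . \tag{A.6}$$

For $\phi=\Phi(x,\cdot)$ the same formulas hold with $\xi=y-x$, except that $\nabla_v\xi^\top$ has the additional term $v$. Suppose $\Phi(x,\cdot)\ge c>0$ on the support of $u$. Then $|\nabla\phi|\ge\sqrt{2\Phi}\ge\sqrt{2c}$, so the additional term is again $O(|\nabla\phi|)$. We conclude that

$$\Big|\int_{\mathcal M}dy\,e^{\mathrm i\Phi(x,y)/\epsilon}u(y)\Big|\le C_{m,c}\,\epsilon^m\sum_{j\le m}\int_{\mathcal M}dy\,\Lambda(x,y)^{-m/2}|\nabla^ju| . \tag{A.7}$$

## References

[1] R. P. Feynman, Rev. Mod. Phys. **20**, 367 (1948).

[2] S. F. Edwards and Y. V. Gulyaev, Proc. Roy. Soc. London A **279**, 229 (1964).

[3] M. Böhm and G. Junker, J. Math. Phys. **28**, 1978 (1987).

[4] A. Inomata and G. Junker, *Path integrals and Lie groups*, in *Noncompact Lie Groups and Some of Their Applications* (Kluwer, Dordrecht, 1994), p. 199; arXiv:1609.08526.

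[5] E. Nelson, J. Math. Phys. **5**, 332 (1964).

[6] D. Fujiwara, J. Analyse Math. **35**, 41 (1979).

[7] L. Andersson and B. K. Driver, J. Funct. Anal. **165**, 430 (1999); C. Bär and F. Pfäffle, arXiv:math/0703272.

[8] O. G. Smolyanov, H. von Weizsäcker and O. Wittich, Potential Anal. **26**, 1 (2007); arXiv:math/0409155.

[9] R. C. T. da Costa, Phys. Rev. A **23**, 1982 (1981).

[10] Y. Miyanishi, *Notes on Feynman path integral-like methods of quantization on Riemannian manifolds*, arXiv:1512.06407.

[11] S. Fukushima, *Time-slicing approximation of Feynman path integrals on compact manifolds*, arXiv:2009.13281.

[12] N. Drago, S. Mazzucchi and V. Moretti, arXiv:2307.03282; N. Drago, S. Mazzucchi and A. Pinamonti, arXiv:2503.18481.

[13] L. Hörmander, Ark. Mat. **11**, 1 (1973); K. Asada and D. Fujiwara, Japan. J. Math. **4**, 299 (1978). The change of variables (14) is usually attributed to Kuranishi.

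[14] L.-K. Hua, Acta Math. Sinica **5**, 463 (1955).

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VII, §2.

[16] P. R. Chernoff, J. Funct. Anal. **2**, 238 (1968); S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, New York, 1986), Chap. 1, Theorem 6.5.

[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §13.73.

[18] J. Nash, Ann. of Math. **63**, 20 (1956).

[19] M. A. Shubin, Astérisque **207**, 35 (1992).

[20] S.-Y. Cheng and S.-T. Yau, Ann. of Math. **104**, 407 (1976).
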